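# Markov chain approximation of sticky diffusions: a short proof by the trapezoidal rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier, Li and Zhang found the convergence rates of two Markov chain approximations of a diffusion with a sticky boundary, both for transition probabilities and for discontinuous payoffs. Their proof compares the eigenvalues and eigenfunctions of the two processes. We give a short, self-contained proof that uses neither. The difference of the two Green functions is essentially the error of a trapezoidal rule, and one Laplace inversion then gives the theorem. The proof needs less smoothness than the original and no condition on the mesh ratio.

## 1. The theorem

**The diffusion.** Let $[l,r]$ be a compact interval and let $0<\rho<\infty$. Let $\mu,\sigma^2,k\in C^2[l,r]$, with $\sigma>0$ and $k\ge0$. Let $X$ be a weak solution in $[l,r]$ of
$$dX_t=1_{\{X_t>l\}}\big(\mu(X_t)\,dt+\sigma(X_t)\,dB_t\big)+\rho\,1_{\{X_t=l\}}\,dt,$$
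run until the time $\tau$ at which it hits $r$. This is the system of [1] with its local time term substituted. For $x\in[l,r)$ and bounded measurable $f$, put
$$u(t,x)=\mathbb E_x\Big[e^{-\int_0^tk(X_s)ds}f(X_t);\ t<\tau\Big]=\int f(y)\,P(t,x,dy).$$
Lemma 4 will show that $P(t,x,\cdot)$ consists of an atom $P(t,x,l)$ at $l$ and a continuous density $p(t,x,\cdot)$.

**The chains.** Take any grid $l=x_0<\dots<x_{n+1}=r$, and write
$$h_i=x_{i+1}-x_i,\qquad h=\max_i h_i,\qquad \delta_i=\frac{h_{i-1}+h_i}2,\qquad D_iv=\frac{v(x_{i+1})-v(x_i)}{h_i}.$$
On grid functions with $v(r)=0$, the generator is
$$Gv(x_i)=\mu(x_i)\frac{h_{i-1}D_iv+h_iD_{i-1}v}{2\delta_i}+\sigma^2(x_i)\frac{D_iv-D_{i-1}v}{2\delta_i}-k(x_i)v(x_i)\qquad(1\le i\le n),$$
$$Gv(l)=\rho\beta\,D_0v-k(l)v(l),\qquad \frac1\beta=1+\frac{\alpha-\mu(l)}{\sigma^2(l)}h_0 .$$
*Scheme 1* has $\alpha=\mu(l)$, and *Scheme 2* has $\alpha=\rho$. For small $h$ the matrix $\hat P(t,x,y)=e^{tG}(x,y)$ is substochastic. Put
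$$\hat p(t,x,x_i)=\hat P(t,x,x_i)/\delta_i,\qquad \hat u(t,x)=(e^{tG}f)(x).$$
Hats always refer to the chain.

**The payoff.** Fix $\xi\in(l,r)$. Let $f$ be $C^2$ on $[l,\xi]$ and on $(\xi,r]$, with bounded derivatives. Other values of $f(\xi)$ and $f(l)$ are covered in Remark 1. Let $\bar\xi$ be the midpoint of the cell $[x_j,x_{j+1})$ containing $\xi$. For a piecewise $C^2$ function $F$, write
$$[F]=F(\xi+)-F(\xi-),\qquad \|F\|=\sup|F|+\sup|F'|+\sup|F''|,$$
with derivatives taken piecewise. Note that $\|F_1F_2\|\le2\|F_1\|\,\|F_2\|$.

Throughout, $h$ is below a fixed threshold. That threshold, the constants $C$, and the constants in $O(\cdot)$ depend only on $l,r,\rho,\mu,\sigma,k$. Set
$$\eta=h^2+|\alpha-\rho|\,h_0,\qquad \theta_t=t^{-1}+t^{-4}.$$
Thus $\eta=O(h)$ for Scheme 1 and $\eta=h^2$ for Scheme 2.

**Theorem.** *For all $t>0$, all nodes $x<r$ and $1\le i\le n$,*
$$\hat p(t,x,x_i)-p(t,x,x_i)=p(t,x,x_i)\,\frac{\mu(x_i)}{\sigma^2(x_i)}\,(h_i-h_{i-1})+O(\theta_t\eta),\tag{A}$$
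$$\hat P(t,x,l)-P(t,x,l)=P(t,x,l)\,\frac{\alpha h_0}{\sigma^2(l)}+O(\theta_t\eta),\tag{B}$$
$$\hat u(t,x)-u(t,x)=p(t,x,\xi)\,[f]\,(\xi-\bar\xi)+O(\theta_t\eta\|f\|).\tag{C}$$

Statements (A) and (B) give Theorem 4.1 of [1]. By the triangle inequality, (C) gives both the upper and the lower bound of Theorem 4.2 of [1]. In particular, Scheme 2 converges at second order if $f$ is continuous or if its jump lies at the midpoint of a cell. First passage probabilities are the case $k=0$, $f=1$, with $r$ the passage level.

## 2. Previous work and what is new

Meier, Li and Zhang [1] established these rates for $\mu\in C^3$, $\sigma^2\in C^4$ and $k\in C^2$, on grids with $\max h_i/\min h_i$ bounded. They extended the spectral method of Li and Zhang [2, 3]. The rule of placing a jump at a cell midpoint comes from [3].

The proof in [1] is the only earlier proof of this theorem that I know. Later work on sticky diffusions treats other schemes: first-order multidimensional chains [4], space-time chains [5], time-stepping methods [6, 7], and convergence in distribution on networks [8].

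The spectral proof requires:

- spectral asymptotics for a Sturm–Liouville problem with the eigenvalue in the boundary condition;
- bounds on four derivatives of the eigenfunctions;
- two min–max comparisons;
- separate error estimates for eigenvalues and for eigenfunctions;
- a splitting of the spectral series into low and high frequencies.

**The new point is that all five steps can be dropped.** Two elementary computations remain. One puts the chain in divergence form (Lemma 1), and the other estimates a trapezoidal rule (Lemma 2). Versions of both occur in [1, 3], and both are proved here. Identity (9) shows that they already control the Green function. Any polynomial dependence on the Laplace variable is harmless, so crude bounds suffice.

The argument also gives a stronger statement. The grid is arbitrary, the coefficients are only $C^2$, and the dependence on $t$ and $f$ is explicit. I make no attempt to optimize $\theta_t$.

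The underlying ideas are classical. Treating birth–death chains as diffusions with atomic speed measure goes back to Feller [9]. Nodal errors were estimated through Green functions by Douglas and Dupont [10]. Contour integrals are a standard tool for parabolic error estimates [11]. Weak formulations with a boundary mass are used by Kovács and Lubich [12]. No result of these works is needed below. Beyond elementary real and complex analysis, we use only Itô's formula, the Lax–Milgram lemma and Bromwich's inversion formula.

## 3. The chain is a trapezoidal rule

Put
$$b=\frac{\mu}{\sigma^2},\qquad w(x)=\exp\Big(2\int_l^xb\Big),\qquad m=\frac{2w}{\sigma^2},$$
so that $\frac12\sigma^2v''+\mu v'=(wv')'/m$. Let $M$ be the measure on $[l,r)$ with density $m$ and an additional atom of mass $1/\rho$ at $l$.

The chain has the same structure. With $b_i=b(x_i)$, define
$$W_0=1,\qquad W_{i+1}=W_i\,\frac{1+b_{i+1}h_i}{1-b_ih_i},\qquad c_i=\frac{W_i}{1-b_ih_i}=\frac{W_{i+1}}{1+b_{i+1}h_i}\qquad(0\le i\le n),$$
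$$M_0=\frac{c_0}{\rho\beta},\qquad M_i=\frac{2\delta_iW_i}{\sigma^2(x_i)(1-b_ih_i)(1+b_ih_{i-1})}\qquad(1\le i\le n).$$
At interior nodes, the definition of $G$ reads
$$(G+k)v(x_i)=\frac{\sigma^2(x_i)}{2\delta_i}\big((1+b_ih_{i-1})D_iv-(1-b_ih_i)D_{i-1}v\big).$$
Together with the definition of $Gv(l)$, this gives
$$M_i\,(G+k)v(x_i)=c_iD_iv-c_{i-1}D_{i-1}v\qquad(0\le i\le n),\tag{1}$$
where the last term is absent for $i=0$.

Let $\hat M$ be the measure with mass $M_i$ at $x_i$ for $0\le i\le n$. On each cell, let $\hat w$ be the constant multiple of $w$ determined by
$$\int_{x_i}^{x_{i+1}}\frac{dy}{\hat w(y)}=\frac{h_i}{c_i}.\tag{2}$$

**Lemma 1.** *We have $\hat w=w+O(h^2)$, and*
$$M_0=\frac1\rho\Big(1+\frac{\alpha h_0}{\sigma^2(l)}\Big)+O(h^2),\qquad \frac{M_i}{\delta_i}=m(x_i)\big(1+b_i(h_i-h_{i-1})\big)+O(h^2)\quad(1\le i\le n).\tag{3}$$

*Proof.* Since $b\in C^2$,
$$\log\frac{W_{i+1}}{W_i}=(b_i+b_{i+1})h_i+\tfrac12(b_i^2-b_{i+1}^2)h_i^2+O(h_i^3)=2\int_{x_i}^{x_{i+1}}b+O(h_i^3).$$
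Summing, and using $\sum h_i^3\le(r-l)h^2$, gives $W_i=w(x_i)+O(h^2)$. Expanding the definitions of $M_0$ and $M_i$ now gives (3).

The mean of $1/w$ over the $i$th cell is $(1-b_ih_i)/w(x_i)+O(h^2)$. By (2), $\hat w/w$ is $c_i$ times this mean, so it equals $1+O(h^2)$. ∎

In particular, $\hat w$, $1/\hat w$ and the total mass of $\hat M$ are bounded uniformly in the grid.

**Lemma 2.** *Let $F$ be continuous on $[l,\xi]$ and on $(\xi,r]$, and $C^2$ away from $\xi$ and the nodes. Suppose $\|F\|<\infty$ and $F(r)=0$. Then*
$$\int F\,d(\hat M-M)=m(\xi)\,[F]\,(\xi-\bar\xi)+O(\eta\|F\|).$$

*Proof.* Put $H=mF$. Since $H(r)=0$, the trapezoidal sum of $H$ is
$$T=\tfrac12h_0H(l)+\sum_{i=1}^n\delta_iH(x_i).$$
Because $m(l)=2/\sigma^2(l)$, the first formula in (3) gives $M_0=1/\rho+\frac12h_0m(l)+O(\eta)$. This is the only estimate that distinguishes the two schemes. With the second formula in (3), we obtain
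$$\int F\,d\hat M=\frac{F(l)}\rho+T+\frac12\sum_{i=1}^n(bH)(x_i)\,(h_i^2-h_{i-1}^2)+O(\eta\|F\|).$$
By summation by parts, the last sum has modulus at most
$$h^2\big(2\sup|bH|+\text{total variation of }bH\big)\le Ch^2\|F\|.$$

It remains to compare $T$ with $\int H$. Let $K(y)=\frac12(y-x_i)(x_{i+1}-y)$ on the $i$th cell. Then $K$ vanishes at the nodes, $0\le K\le h^2/8$, and $K''=-1$ in each cell. Integrating by parts twice between consecutive points of $\{x_0,\dots,x_{n+1},\xi\}$ gives
$$T-\int_l^rH=\int_l^rKH''+K(\xi)[H']+(\xi-\bar\xi)[H].$$
The first two terms on the right are $O(h^2\|F\|)$, and $[H]=m(\xi)[F]$. ∎

## 4. Green functions

Everything in this section applies both to $(w,M)$ and, with hats added, to $(\hat w,\hat M)$. In the second case the starting point $x$ is a node.

Let $V$ be the space of complex functions $v\in H^1(l,r)$ with $v(r)=0$, normed by $\|v\|_V=\|v'\|_{L^2}$. Then $\sup|v|\le\sqrt{r-l}\,\|v\|_V$. For $z$ in the sector $\Sigma=\{z\ne0:|\arg z|<3\pi/4\}$, consider the bounded symmetric bilinear form
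$$E_z(U,v)=\int_l^r wU'v'\,dy+\int(z+k)Uv\,dM .$$

We have $E_z(v,\bar v)=A+zB$ with $A\ge\int w|v'|^2$ and $B\ge0$. The distance from $-A$ to $\Sigma$ is $A/\sqrt2$, so
$$|E_z(v,\bar v)|\ge A/\sqrt2\ge C^{-1}\|v\|_V^2.$$
The Lax–Milgram lemma says that, under this inequality, $U\mapsto E_z(U,\cdot)$ is an isomorphism $V\to V^*$ whose inverse has norm at most $C$. The isomorphism is affine in $z$, so its inverse is holomorphic on $\Sigma$.

Hence, for every finite complex measure $\nu$ on $[l,r)$, there is a unique $U\in V$ with
$$E_z(U,v)=\int v\,d\nu\qquad\text{for all }v\in V.\tag{4}$$
It depends holomorphically on $z$ and satisfies $\sup|U|\le C|\nu|([l,r))$. Insert $v(s)=-\int_s^rv'$ in the integrals against $M$ and $\nu$, and apply Fubini's theorem. Since $v'\in L^2$ is arbitrary,
$$w(y)U'(y)=\int_{[l,y]}(z+k)U\,dM-\nu([l,y])\qquad\text{for a.e. }y.\tag{5}$$

The *Green function* $g_z(x,\cdot)$ is the solution of (4) when $\nu$ is the unit mass at $x$. It is symmetric, because $g_z(x,y)=E_z\big(g_z(y,\cdot),g_z(x,\cdot)\big)$.

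**Lemma 3.** *The function $g_z(x,\cdot)$ is $C^2$ away from $x$, and $\hat g_z(x,\cdot)$ is $C^2$ away from the nodes. For $z\in\Sigma$,*
$$\|g_z(x,\cdot)\|+\|\hat g_z(x,\cdot)\|\le C(1+|z|).$$

*Proof.* Let $U$ be either function. We know that $|U|\le C$, so (5) gives $|U'|\le C(1+|z|)$. For the diffusion, (5) gives $(wU')'=(z+k)mU$ away from $x$. For the chain it gives $(wU')'=0$ in each cell, since $\hat w/w$ is constant there. In both cases $U''$ is continuous on these intervals and $|U''|\le C(1+|z|)$. ∎

For $a>0$, let $\Gamma_a=a+\partial\Sigma\subset\Sigma$, oriented upwards. The substitution $\zeta=tz$ shows that
$$\int_{\Gamma_{1/t}}|e^{tz}|\,(1+|z|)^3\,|dz|\le C\theta_t.\tag{6}$$
Define
$$q(t,x,y)=\frac1{2\pi i}\int_{\Gamma_{1/t}}e^{tz}g_z(x,y)\,dz,\tag{7}$$
and define $\hat q$ likewise. Both are continuous in $y$ and are $O(\theta_t)$.

The next lemma is the classical link between Green functions and transition kernels. We include a proof for completeness.

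**Lemma 4.** *We have $P(t,x,dy)=q(t,x,y)\,M(dy)$ and $\hat P(t,x,x_i)=\hat q(t,x,x_i)\,M_i$.*

*Proof.* It suffices to test both identities against an arbitrary $f\in C[l,r]$. Let $z>0$, and let $U$ solve (4) with $\nu=fM$. Taking $v=g_z(x,\cdot)$ gives
$$U(x)=\Phi(z):=\int g_z(x,y)f(y)\,M(dy).$$

For the diffusion, (5) shows that $U\in C^2[l,r]$ and
$$\tfrac12\sigma^2U''+\mu U'=(z+k)U-f,\qquad \rho U'(l)=(z+k(l))U(l)-f(l).$$
Apply Itô's formula to $e^{-zt-\int_0^tk(X_s)ds}U(X_t)$, stopped at $\tau$. Take expectations and let $t\to\infty$. Since $U(r)=0$, the result is $U(x)=\int_0^\infty e^{-zt}u(t,x)\,dt$.

For the chain, (5) shows that $\hat wU'$ is constant on the $i$th cell. By (2), the constant is $c_iD_iU$. Comparing (5) with (1) gives $(z-G)U=f$ at $x_0,\dots,x_n$. Hence $U(x)=\int_0^\infty e^{-zt}\hat u(t,x)\,dt$.

So in each case $\Phi$ is the Laplace transform of a bounded right-continuous function $\phi$, namely $u(\cdot,x)$ or $\hat u(\cdot,x)$. Moreover, $\Phi$ is bounded and holomorphic on $\Sigma$. Bromwich's formula for the Lipschitz function $\int_0^t\phi$ gives, for all $a,t>0$,
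$$\int_0^t\phi(s)\,ds=\lim_{R\to\infty}\frac1{2\pi i}\int_{a-iR}^{a+iR}e^{tz}\frac{\Phi(z)}z\,dz=\frac1{2\pi i}\int_{\Gamma_a}e^{tz}\frac{\Phi(z)}z\,dz.$$
The second equality follows from Cauchy's theorem and Jordan's lemma. Differentiate from the right in $t$, then set $a=1/t$. By Fubini's theorem, $\phi(t)=\int q(t,x,y)f(y)\,M(dy)$, with hats for the chain. ∎

## 5. Proof of the theorem

Let $x,y<r$ be nodes and let $z\in\Sigma$. Put $U=\hat g_z(x,\cdot)$ and $v=g_z(y,\cdot)$. Both lie in $V$, so each is a test function for the other:
$$E_z(U,v)=U(y)=\hat g_z(x,y),\qquad \hat E_z(U,v)=v(x)=g_z(x,y).\tag{8}$$
Subtracting gives the key identity
$$g_z(x,y)-\hat g_z(x,y)=\int_l^r(\hat w-w)\,U'v'+\int(z+k)\,Uv\;d(\hat M-M).\tag{9}$$

The first integral is $O\big(h^2(1+|z|)^2\big)$ by Lemmas 1 and 3. In the second, the integrand $F=(z+k)Uv$ is continuous, vanishes at $r$, and is $C^2$ away from the nodes. Lemma 3 gives $\|F\|\le C(1+|z|)^3$. Applying Lemma 2 with $[F]=0$, we obtain
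$$|\hat g_z(x,y)-g_z(x,y)|\le C\eta\,(1+|z|)^3.\tag{10}$$
By (6) and (7),
$$\hat q(t,x,y)=q(t,x,y)+O(\theta_t\eta).\tag{11}$$

**Proof of (A) and (B).** By Lemma 4,
$$p(t,x,y)=q(t,x,y)\,m(y),\qquad \hat p(t,x,x_i)=\hat q(t,x,x_i)\,M_i/\delta_i,$$
$$P(t,x,l)=q(t,x,l)/\rho,\qquad \hat P(t,x,l)=\hat q(t,x,l)\,M_0 .$$
Substitute (3) and (11), and use $q=O(\theta_t)$.

**Proof of (C).** Write $g=g_z(x,\cdot)$ and $\hat g=\hat g_z(x,\cdot)$. By (10), and by Lemma 2 applied to $F=gf$,
$$\begin{aligned}\int\hat gf\,d\hat M-\int gf\,dM&=\int(\hat g-g)f\,d\hat M+\int gf\,d(\hat M-M)\\&=m(\xi)\,g_z(x,\xi)\,[f]\,(\xi-\bar\xi)+O\big(\eta(1+|z|)^3\|f\|\big).\end{aligned}$$
Multiply by $e^{tz}/(2\pi i)$ and integrate over $\Gamma_{1/t}$. By Lemma 4, the left side becomes $\hat u(t,x)-u(t,x)$, and $m(\xi)g_z(x,\xi)$ becomes $p(t,x,\xi)$. By (6), the remainder becomes $O(\theta_t\eta\|f\|)$. ∎

## 6. Remarks

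**1. Other values of the payoff at $\xi$ and $l$.** The value $f(\xi)$ matters only when $\xi$ is a node $x_j$. By (A), raising it by $a$ adds
$$a\,p(t,x,\xi)\,\delta_j+O(|a|\theta_t\eta)$$
to the right side of (C). In particular, for right-continuous $f$, formula (C) holds with $\bar\xi$ the midpoint of the cell to the left of $\xi$. Likewise, by (B), raising $f(l)$ by $a$ adds
$$a\,P(t,x,l)\,\alpha h_0/\sigma^2(l)+O(|a|\theta_t\eta).$$
Payoffs with finitely many jumps and kinks follow by linearity.

**2. Scheme 1 with one short cell.** The first-order part of $\eta$ involves only $h_0$. Hence Scheme 1 also has a second-order remainder whenever $h_0=O(h^2)$. Such grids are excluded by the mesh-ratio assumption of [1].
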